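\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Essential Self-Adjointness of Hodge Laplacians]{A Short Proof of Essential Self-Adjointness for Hodge Laplacians on Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartmann and Keller proved two criteria for essential self-adjointness of the up-, down- and Hodge Laplacian on a countable weighted simplicial complex. One is in terms of Forman curvature and the other is of Gaffney type. We give short self-contained proofs of both, using only the boundary and the coboundary operator. The argument also strengthens the Gaffney type theorem: finiteness of balls for any one of its three metrics suffices for all three Laplacians, without any further assumption.
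\end{abstract}

\maketitle

\section{Introduction}

On a complete Riemannian manifold, the Laplacian on compactly supported forms has a unique self-adjoint extension. This result grew out of the work of Gaffney \cite{Gaf}, see \cite{Str}. For graphs, there is a counterpart in terms of intrinsic metrics \cite{HKMW}, as well as a criterion which involves only the measure \cite{Woj,KL}. Both extend to magnetic Schr\"odinger operators \cite{GKS}. Laplacians on discrete forms have been treated by means of cut-off functions for graphs \cite{Mas,AT}, triangulations \cite{Che} and finite dimensional clique complexes \cite{EJ}.

Bartmann and Keller \cite{BK} developed the theory for arbitrary countable weighted simplicial complexes. Their main results give essential self-adjointness under either of the following hypotheses:
\begin{itemize}
\item[(1)] The weight is bounded away from zero and the Forman curvature is bounded from below, \cite[Theorem~4.9]{BK}.
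\item[(2)] A path metric on the vertices, which depends on the Laplacian in question, has finite balls, and the complex is locally finite or the weight is balanced, \cite[Theorem~4.11]{BK}.
\end{itemize}
Their proofs first represent each Laplacian as a signed Schr\"odinger operator and compare the various domains. Then (1) is derived from a criterion on infinite paths in \cite{GKS} and a perturbation theorem for relative bound one. For (2), they lift the three metrics to intrinsic metrics on the set of simplices and apply a ground state transform.

In this note we prove both results without these tools. Each hypothesis forces the complex to be locally finite, so the only integration by parts we need is the rearrangement of a finite sum, Section~\ref{setting}. In Section~\ref{abstract}, the three Laplacians are reduced to a single eigenvalue equation. Under (1), this equation is evaluated at one simplex, Theorem~\ref{curvature}. Under (2), it is tested with a cut-off function, Theorem~\ref{gaffney}. The same cut-off function serves all three metrics, which is why the conclusion is stronger than in \cite{BK}. Section~\ref{examples} illustrates the gain and obtains the result for the combinatorial weight, which has a separate proof in \cite{BK}, as a special case.

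Several of the ideas are classical. That eigenfunctions of the up- or down-Laplacian with nonzero eigenvalue are eigenfunctions of the Hodge Laplacian is familiar from finite complexes, cf.\ \cite{HJ}. The proof under (1) is Gershgorin's argument, or the maximum principle used for graphs in \cite[Section~1.3]{Woj}. Testing a solution $u$ against $\chi^2u$ is the usual method on manifolds \cite{Str}. What seems to be new is the choice of $\chi$. In \cite{Mas,AT,Che,EJ}, a function on the vertices is extended to simplices by averaging. We take its minimum over the star of the simplex. This makes $\chi$ monotone, and the error terms are then controlled by completing a square.

Throughout, $\circ$ denotes one of the symbols $+,-,H$, and $1_\tau$ is the indicator function of a point $\tau$.

\section{Setting}\label{setting}

\subsection{Basic Definitions}
We work in the setting of \cite{BK}. Let $V$ be a countable set and let $\hat\Sigma$ be a family of finite subsets of $V$ which contains the singletons and is closed under taking subsets. Let $m:\hat\Sigma\to(0,\infty)$ be a weight. Put $\Sigma=\hat\Sigma$ if the vertices have finite total weight and $\Sigma=\hat\Sigma\setminus\{\varnothing\}$ otherwise. A simplex with $k+1$ vertices has dimension $k$, and these simplices form the set $\Sigma_k$. We write $\tau\prec\sigma$, and call $\sigma$ a \emph{coface} of $\tau$, if $\sigma\in\Sigma$ arises from $\tau\in\Sigma$ by adding one vertex. Two vertices are \emph{neighbors}, $x\sim y$, if $\{x,y\}\in\Sigma_1$. As in \cite{BK}, the weight is always assumed to be \emph{locally summable}, that is,
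\[
\Deg(\tau)=\frac1{m(\tau)}\sum_{\sigma\succ\tau}m(\sigma)<\infty,\qquad\tau\in\Sigma .
\]
The complex is \emph{locally finite} if every nonempty simplex has finitely many cofaces. It suffices to check this for vertices, since every coface of a simplex containing $x$ arises by adding a neighbor of $x$.

Let $F$ be the space of real functions on $\Sigma$ and $F^c$ the subspace of those with finite support. We write $\langle f,g\rangle=\sum_{\tau}m(\tau)f(\tau)g(\tau)$ if the sum converges absolutely, and denote the associated Hilbert space by $\ell^2$ and its norm by $\|\cdot\|$. The \emph{coboundary} and the \emph{boundary operator} are
\[
\delta f(\sigma)=\sum_{\tau\prec\sigma}\theta(\tau,\sigma)f(\tau),\qquad
\partial f(\rho)=\frac1{m(\rho)}\sum_{\tau\succ\rho}m(\tau)\theta(\rho,\tau)f(\tau),
\]
where the signs $\theta(\tau,\sigma)\in\{\pm1\}$ are subject only to $\delta\delta=0$. By local summability, the formal Laplacians
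\[
\LL^+=\partial\delta,\qquad\LL^-=\delta\partial,\qquad\LL^H=\partial\delta+\delta\partial
\]
are defined on $F^c$, where $\LL^H$ agrees with $(\delta+\partial)^2$. Their restrictions to $F^c$ are denoted by $\Delta^\circ_c$. When we assert that $\Delta^\circ_c$ is essentially self-adjoint, this includes the assertion that it maps into $\ell^2$.

\subsection{The Empty Simplex}\label{empty}
Suppose that $\varnothing\in\Sigma$. Then $\delta1_\varnothing\in\ell^2$, so $Bf=f(\varnothing)\delta1_\varnothing$ is a bounded operator. On $F^c$, we have $\delta=\delta'+B$ and $\partial=\partial'+B^*$, where $\delta',\partial'$ are the operators of $\Sigma\setminus\{\varnothing\}$, extended by zero. The mixed terms in $\partial\delta$ and $\delta\partial$ vanish for reasons of dimension, so
\[
\partial\delta=\partial'\delta'+B^*B,\qquad\delta\partial=\delta'\partial'+BB^* .
\]
Adding a bounded symmetric operator does not affect essential self-adjointness. Hence, in proving it, we may delete $\varnothing$ from $\Sigma$, whatever the total weight of the vertices.

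\subsection{Stokes' Theorem}
Let $\Sigma$ be locally finite with $\varnothing$ deleted. Then $\delta$ and $\partial$ are defined on all of $F$ and preserve $F^c$. Moreover,
\begin{equation}\label{stokes}
\langle\delta f,g\rangle=\langle f,\partial g\rangle\qquad\text{if $f\in F^c$ or $g\in F^c$},
\end{equation}
as both sides equal the finite sum $\sum_{\tau\prec\sigma}m(\sigma)\theta(\tau,\sigma)f(\tau)g(\sigma)$. In particular, $m(\rho)\partial\partial g(\rho)=\langle\delta\delta1_\rho,g\rangle=0$, that is, $\partial\partial=0$ on $F$.

\section{Essential Self-Adjointness}

\subsection{An Abstract Criterion}\label{abstract}
We use a textbook fact \cite[Theorem~X.26]{RS}: a densely defined symmetric operator $A\ge0$ is essentially self-adjoint if $\ker(A^*+\alpha)=\{0\}$ for some $\alpha>0$. Indeed, $\overline A+\alpha$ then has closed and dense range, so it is surjective and cannot have $A^*+\alpha$ as a proper injective extension.

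\begin{proposition}[One equation for all Laplacians]\label{criterion}
Let $\Sigma$ be locally finite with $\varnothing$ deleted. Assume that, for some $\alpha>0$, the only $u\in\ell^2$ with $\LL^Hu=-\alpha u$ is $u=0$. Then $\Delta^\circ_c$ is essentially self-adjoint for all $\circ\in\{\pm,H\}$.
\end{proposition}

\begin{proof}
By \eqref{stokes}, the operator $\Delta_c^\circ$ is symmetric and nonnegative, and every $u\in\ker((\Delta_c^\circ)^*+\alpha)$ satisfies $\LL^\circ u=-\alpha u$ pointwise. For $\circ=+$, applying $\partial$ to this equation gives $\partial u=0$. For $\circ=-$, applying $\delta$ gives $\delta u=0$. In every case $\LL^Hu=\LL^\circ u=-\alpha u$, so $u=0$.
\end{proof}

\subsection{The Curvature Criterion}
With the convention that $m$ vanishes on sets which are not simplices, let
\[
c^H(\tau)=\sum_{\rho\prec\tau}\frac{m(\tau)^2}{m(\rho)}+\sum_{\sigma\succ\tau}m(\sigma)
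-\sum_{\rho\prec\tau}\sum_{\substack{\tau'\succ\rho\\ \tau'\neq\tau}}
\Big|\frac{m(\tau)m(\tau')}{m(\rho)}-m(\tau\cup\tau')\Big| .
\]
The function $c^H/m$ is the \emph{Forman curvature}, see \cite{For} and \cite[Section~3.4]{BK}. The following is \cite[Theorem~4.9]{BK}.

\begin{theorem}[Curvature criterion]\label{curvature}
If $\inf m>0$ and $\inf c^H/m>-\infty$, then $\Delta^\circ_c$ is essentially self-adjoint for all $\circ\in\{\pm,H\}$.
\end{theorem}

\begin{proof}
By local summability and $\inf m>0$, the complex is locally finite. We delete $\varnothing$, which does not change $c^H$ in positive dimensions. By definition, $m(\tau)\LL^Hu(\tau)=\sum_{\tau'}a(\tau,\tau')u(\tau')$ with
\[
a(\tau,\tau')=\sum_{\rho\prec\tau,\tau'}\frac{m(\tau)m(\tau')}{m(\rho)}\theta(\rho,\tau)\theta(\rho,\tau')
+\sum_{\sigma\succ\tau,\tau'}m(\sigma)\theta(\tau,\sigma)\theta(\tau',\sigma).
\]
Put $c(\tau)=a(\tau,\tau)-\sum_{\tau'\ne\tau}|a(\tau,\tau')|$. On vertices, the sum over $\rho$ is empty and $c=0$. In positive dimensions, $c=c^H$. Indeed, for $\tau'\neq\tau$ only $\rho=\tau\cap\tau'$ and $\sigma=\tau\cup\tau'$ can contribute to $a(\tau,\tau')$. If $\sigma$ contributes, then so does $\rho$, and with the opposite sign because $\delta\delta1_\rho(\sigma)=0$. Hence, there is $\alpha>0$ with $c+\alpha m>0$.

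Let $u\in\ell^2$ satisfy $\LL^Hu=-\alpha u$. As $\inf m>0$, we have $\sum_\tau u(\tau)^2<\infty$, so $|u|$ attains its maximum at some $\tau$. We may assume $u(\tau)\geq0$. Then
\[
0=\sum_{\tau'}a(\tau,\tau')u(\tau')+\alpha m(\tau)u(\tau)\ge\big(c(\tau)+\alpha m(\tau)\big)u(\tau).
\]
Thus $u=0$, and Proposition~\ref{criterion} applies.
\end{proof}

\subsection{The Metric Criterion}
For $x\sim y$, consider the edge lengths
\begin{align*}
w^+(x,y)&=\inf_{\tau\cap\{x,y\}\neq\varnothing}\big((\dim(\tau)+1)\Deg(\tau)\big)^{-1/2},\\
w^-(x,y)&=\inf_{\sigma\cap\{x,y\}\neq\varnothing}\frac12\Big(\sum_{\tau\prec\sigma}\sum_{\substack{\sigma'\succ\tau\\ \sigma'\neq\sigma}}\frac{m(\sigma')}{m(\tau)}\Big)^{-1/2}
\end{align*}
and $w^H=\min\{w^+,w^-\}/\sqrt2$, where $0^{-1/2}=\infty$. Let $d^\circ(x,y)$ be the infimum of the $w^\circ$-lengths of all paths between the vertices $x$ and $y$. These are the pseudo metrics of \cite[Theorem~4.11]{BK}, with $w^-$ written as in the proof given there. We use only one property of them.

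\begin{definition}[Admissible metric]
A pseudo metric $d:V\times V\to[0,\infty]$ is \emph{admissible} if
\[
d(x,y)\le\Deg(\tau)^{-1/2}
\]
whenever $x\sim y$ and $\tau\ni x$ is a simplex with at least two cofaces.
\end{definition}

For $d^+$ and $d^H$, admissibility is immediate. For $d^-$, let $x,y,\tau$ be as in the definition. Some coface $\sigma$ of $\tau$ carries at most half of the total weight of all cofaces. For this $\sigma$, the double sum in $w^-(x,y)$ is at least $\Deg(\tau)/2$. Hence, $d^-$ is admissible as well, and the next theorem contains \cite[Theorem~4.11]{BK}.

\begin{theorem}[Gaffney type theorem]\label{gaffney}
Let $d$ be an admissible pseudo metric, for instance one of $d^+,d^-,d^H$. If all balls of finite radius are finite, then $\Sigma$ is locally finite and $\Delta^\circ_c$ is essentially self-adjoint for all $\circ\in\{\pm,H\}$.
\end{theorem}

The proof rests on the following estimate. We put $\eps(\tau)=\Deg(\tau)^{-1/2}$ if $\tau$ has a coface and $\eps(\tau)=0$ otherwise, so that
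\begin{equation}\label{eps}
\eps(\tau)^2\sum_{\sigma\succ\tau}m(\sigma)\le m(\tau).
\end{equation}

\begin{lemma}[Caccioppoli inequality]\label{caccioppoli}
Let $\Sigma$ be locally finite with $\varnothing$ deleted, and let $\chi\in F^c$ be nonnegative with
\begin{equation}\label{cutoff}
0\le\chi(\sigma)-\chi(\tau)\le\eps(\tau)\qquad\text{for all }\tau\prec\sigma .
\end{equation}
If $u\in\ell^2$ is supported on $\Sigma_k$ and $\LL^Hu=-u$, then $\|\chi u\|^2\le(2k+3)\|u\|^2$.
\end{lemma}

\begin{proof}
For finitely many real numbers $t_i,\chi_i,\eps_i,M$ with $\chi_i\ge0$ and $0\le M-\chi_i\le\eps_i$, we have
\begin{equation}\label{square}
-\Big(\sum_it_i\Big)\Big(\sum_i\chi_i^2t_i\Big)\le\Big(\sum_i\eps_i|t_i|\Big)^2 .
\end{equation}
Indeed, let $s=\sum_it_i$ and $r=\sum_i\eps_i|t_i|$. Since $0\le M^2-\chi_i^2\le2M\eps_i$, the left hand side is at most $-M^2s^2+2M|s|r\le r^2$.

By \eqref{cutoff}, we can apply this to the faces of $\sigma\in\Sigma_{k+1}$ with $M=\chi(\sigma)$, and to the cofaces of $\rho\in\Sigma_{k-1}$ with $M=\chi(\rho)+\eps(\rho)$. With the Cauchy--Schwarz inequality and \eqref{eps}, this gives
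\begin{align*}
-\delta u(\sigma)\,\delta(\chi^2u)(\sigma)
&\le\Big(\sum_{\tau\prec\sigma}\eps(\tau)|u(\tau)|\Big)^2
\le(k+2)\sum_{\tau\prec\sigma}\eps(\tau)^2u(\tau)^2,\\
-\partial u(\rho)\,\partial(\chi^2u)(\rho)
&\le\Big(\frac{\eps(\rho)}{m(\rho)}\sum_{\tau\succ\rho}m(\tau)|u(\tau)|\Big)^2
\le\frac1{m(\rho)}\sum_{\tau\succ\rho}m(\tau)u(\tau)^2 .
\end{align*}
We multiply by $m(\sigma)$ and $m(\rho)$, respectively, and sum. In the first line we use \eqref{eps}, and in the second that each $\tau\in\Sigma_k$ has at most $k+1$ faces. By \eqref{stokes},
\begin{align*}
\|\chi u\|^2=-\langle\LL^Hu,\chi^2u\rangle
&=-\langle\delta u,\delta(\chi^2u)\rangle-\langle\partial u,\partial(\chi^2u)\rangle\\
&\le(k+2)\|u\|^2+(k+1)\|u\|^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gaffney}]
If a vertex $x$ has at least two neighbors, then all of them lie in the ball of radius $\eps(\{x\})$ about $x$. So $\Sigma$ is locally finite. We delete $\varnothing$. Then the vertex set of the star of a simplex $\tau$,
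\[
S(\tau)=\{x\in V\mid\tau\cup\{x\}\in\Sigma\},
\]
is finite and contains $\tau$. Fix $\tau_0\in\Sigma_k$ and $R>0$, and define
\[
g(x)=\max\{R-d(x,S(\tau_0)),\,0\},\qquad\chi(\tau)=\min_{x\in S(\tau)}g(x).
\]
Then $|g(x)-g(y)|\le d(x,y)$ and $\chi(\tau_0)=R$. The support of $g$ is finite and contains all vertices of every $\tau$ with $\chi(\tau)>0$. Hence, $\chi\in F^c$.

To check \eqref{cutoff}, let $\tau\prec\sigma$. Since $S(\sigma)\subseteq S(\tau)$, we have $\chi(\tau)\le\chi(\sigma)$. Choose $y\in S(\tau)$ with $g(y)=\chi(\tau)$. If $y\in\sigma$, then $\chi(\sigma)\le g(y)=\chi(\tau)$. Otherwise, $\sigma$ and $\tau\cup\{y\}$ are two distinct cofaces of $\tau$. Any $x\in\tau$ is then a neighbor of $y$, and admissibility gives
\[
\chi(\sigma)\le g(x)\le g(y)+d(x,y)\le\chi(\tau)+\eps(\tau).
\]

Now let $u\in\ell^2$ satisfy $\LL^Hu=-u$. As $\LL^H$ preserves dimension, the restriction of $u$ to $\Sigma_k$ solves the same equation, and Lemma~\ref{caccioppoli} yields
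\[
R^2m(\tau_0)u(\tau_0)^2\le(2k+3)\|u\|^2 .
\]
Letting $R\to\infty$ gives $u(\tau_0)=0$. Since $k$ and $\tau_0$ were arbitrary, $u=0$, and Proposition~\ref{criterion} applies.
\end{proof}

\section{Examples}\label{examples}

\subsection{Combinatorial Weight}
Let $m\equiv1$, and let $\deg(x)$ be the number of neighbors of $x$, which is finite by local summability. Let $d_{\deg}$ be the path metric with edge lengths $\max\{\deg(x),\deg(y)\}^{-1/2}$. For finite dimensional complexes, the following is \cite[Theorem~6.1~(d)]{BK}.

\begin{corollary}[Combinatorial weight]
If $\Sigma$ is connected, $m\equiv1$ and $(V,d_{\deg})$ is complete, then $\Delta^\circ_c$ is essentially self-adjoint for all $\circ\in\{\pm,H\}$.
\end{corollary}

\begin{proof}
For $x\in\tau$, we have $\Deg(\tau)\le\deg(x)$, so $d_{\deg}$ is admissible. On a connected locally finite graph, a complete path metric with positive edge lengths has finite balls \cite[Appendix~A]{HKMW}. Thus, Theorem~\ref{gaffney} applies.
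\end{proof}

\subsection{A Weight on a Strip}
The hypotheses on the three metrics are not equivalent, so Theorem~\ref{gaffney} covers cases which \cite[Theorem~4.11]{BK} does not.

\begin{example}
Let $V=\mathbb N\cup\{0\}$, with maximal simplices $\{n,n+1,n+2\}$ for $n\in V$. Put $m(\{n,n+2\})=4^{-n}$ and $m=1$ on all other simplices. Since $\Deg(\{n,n+2\})=4^n$, we have $w^+(n,n+1)\le2^{-n}$, so the infinite set $V$ is bounded for $d^+$ and $d^H$. On the other hand, the double sum in the definition of $w^-$ never exceeds $6$, so $d^-$ has finite balls. Here \cite[Theorem~4.11]{BK} applies only to $\Delta_c^-$, whereas Theorem~\ref{gaffney} shows that $\Delta_c^+$ and $\Delta_c^H$ are essentially self-adjoint as well.
\end{example}

\end{document}
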